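\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage[aligntableaux=center,smalltableaux]{ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\QK}{\mathsf{QK}}
\newcommand{\SSYT}{\mathsf{SSYT}}
\newcommand{\Flat}{\mathsf{Flat}}

\title[Schur expansions by inclusion--exclusion]{Schur expansions by inclusion--exclusion\\ and symmetric chains by splicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental quasisymmetric expansion of a symmetric function is often easier to find than its Schur expansion.
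Orellana, Saliola, Schilling and Zabrocki showed that the second is obtained from the partition-indexed terms of the first by inverting the quasi-Kostka matrix.
We prove their theorem directly from the definitions, by applying one alternating sum of monomial coefficients to both expansions.
The proof uses no standard tableaux, no quasisymmetric expansion of a Schur function, and no dominance or lexicographic order.
We also obtain their symmetric chain decompositions of $L(3,h)$ and $L(4,h)$ from a single short construction.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental quasisymmetric functions $F_\alpha$ go back to a 1984 paper of Gessel~\cite{Gessel.1984}, which expands the Schur functions in this basis by means of standard tableaux. The converse problem starts from a symmetric function
\begin{equation}
\label{equation.f}
	f=\sum_{\lambda\vdash n} b_\lambda s_\lambda=\sum_{\alpha\models n} c_\alpha F_\alpha
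\end{equation}
and asks for the $b_\lambda$ in terms of the $c_\alpha$. Egge, Loehr and Warrington~\cite{ELW} solved it in 2010. Their answer was recast by Garsia and Remmel~\cite{GR} and reproved by Gessel~\cite{Gessel.2019}.

In 2024, Orellana, Saliola, Schilling and Zabrocki found a solution in which only partitions occur. Their main theorem~\cite[Theorem~3.7]{OSSZ} is the formula
\[
	b_\lambda=\sum_{\mu\vdash n}\Q^{-1}_{\mu,\lambda}\,c_\mu,
\]
where the matrix $\Q$ counts quasi-Yamanouchi tableaux by shape and weight. A related elimination algorithm is due to Maas-Gari\'epy~\cite[Section~6.2]{MG}. The proof in~\cite{OSSZ} is short once three results are granted: Gessel's expansion, the bijection between standard and quasi-Yamanouchi tableaux, and the triangularity of the Kostka matrix. The first two can be traded for a theorem of Assaf and Searles~\cite[Theorem~2.7]{AS}, who define an iterative destandardization of semistandard tableaux and determine its fibers.

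The proof given here assumes none of these results. We write down a linear functional $\Phi_\mu$ and evaluate it on both sides of~\eqref{equation.f}. Each evaluation reduces to the fact that a nonempty finite set has equally many even and odd subsets. The invertibility of $\Q$ follows from adding up the entries of a tableau.

The ingredients have precedents. Inclusion--exclusion over descent sets goes back to MacMahon (see~\cite[Section~2.2]{Stanley}), and Wang~\cite[Theorem~4.1]{Wang} has an alternating formula for the number of quasi-Yamanouchi tableaux with a given largest entry. Relabeling equal entries from left to right is the basic move of standardization, and it is also used in~\cite{AS}. The last step, solving a triangular system, is the same as in~\cite{OSSZ}. Remark~\ref{remark.compare} explains what the alternating sum saves.

The longest arguments in~\cite{OSSZ} concern the lattice $L(w,h)$ of partitions in a box, for $w=3,4$. Symmetric chain decompositions for these widths were first found by Rie\ss~\cite{Riess}, Lindstr\"om~\cite{Lindstrom} and West~\cite{West}. Those of~\cite[Theorems~5.8 and~5.15]{OSSZ} have explicit endpoints and are compatible with changing $h$. They are defined by raising and lowering operators in eight cases for $w=3$ and ten cases for $w=4$, and the check that the operators are mutually inverse is left to the reader. Guti\'errez~\cite{Gutierrez} reached equivalent decompositions by gluing two crystal operators. We prove both theorems at once and without operators.

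Section~\ref{section.F} fixes notation. Section~\ref{section.main} contains the whole proof of the main theorem (Theorem~\ref{theorem.main}), and Section~\ref{section.inverse} deduces its version in finitely many variables. The chain decompositions (Theorem~\ref{theorem.SCD}) and the resulting plethysm coefficients (Corollary~\ref{corollary.plethysm}) are treated in Section~\ref{section.SCD}, which can be read independently.

\section{Quasisymmetric functions and tableaux}
\label{section.F}

Fix $n\geqslant 1$ and write $[k]=\{1,\ldots,k\}$. Compositions have positive parts, and coefficients may lie in any commutative ring. For $\alpha\models n$, the \emph{fundamental quasisymmetric function} is
\[
	F_\alpha=\sum_{\beta\text{ refines }\alpha}\ \ \sum_{i_1<\cdots<i_{\ell(\beta)}} x_{i_1}^{\beta_1}\cdots x_{i_{\ell(\beta)}}^{\beta_{\ell(\beta)}}.
\]

We draw tableaux in French notation. The entries of a semistandard tableau thus increase weakly to the right and strictly upwards. The \emph{Schur function} $s_\lambda$ is the weight generating function of the semistandard tableaux of shape $\lambda$, and $\SSYT(\lambda,\beta)$ is the set of those of weight $\beta$.

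Let $[x^\beta]f$ be the coefficient of $x_1^{\beta_1}x_2^{\beta_2}\cdots$ in $f$. For $\beta\models n$, the two definitions say that
\begin{equation}
\label{equation.coefficients}
	[x^\beta]F_\alpha=\begin{cases}1&\text{if $\beta$ refines $\alpha$,}\\ 0&\text{otherwise,}\end{cases}
	\qquad\qquad [x^\beta]s_\lambda=\#\SSYT(\lambda,\beta).
\end{equation}

\begin{definition}
Let $T\in\SSYT(\lambda,\beta)$, where $\beta\models n$ has $k$ parts. A letter $i\in[k-1]$ is \emph{flat} in $T$ if no $i+1$ lies in a higher row than an $i$. Write $\Flat(T)$ for the set of flat letters. The tableau $T$ is \emph{quasi-Yamanouchi}~\cite{AS} if $\Flat(T)=\emptyset$.
\end{definition}

\begin{example}
\label{example.flat}
The set $\SSYT((3,2),(2,2,1))$ consists of
\[
	T_1=\ytableaushort{23,112}\qquad\text{and}\qquad T_2=\ytableaushort{22,113}\ ,
\]
with $\Flat(T_1)=\emptyset$ and $\Flat(T_2)=\{2\}$.
\end{example}

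\section{From fundamental coefficients to Schur coefficients}
\label{section.main}

\begin{definition}[\cite{OSSZ}]
The \emph{quasi-Kostka matrix} is $\Q=(\QK_{\lambda,\mu})_{\lambda,\mu\vdash n}$, where $\QK_{\lambda,\mu}$ counts the quasi-Yamanouchi tableaux in $\SSYT(\lambda,\mu)$.
\end{definition}

Let $\mu=(\mu_1,\ldots,\mu_k)\vdash n$. For $J\subseteq[k-1]$, let $\mu^J$ be the composition obtained by turning the $i$-th comma of $\mu$ into a plus sign for every $i\in J$. Set
\[
	\Phi_\mu(f)=\sum_{J\subseteq[k-1]}(-1)^{|J|}\,[x^{\mu^J}]f.
\]

\begin{proposition}
\label{proposition.Phi}
For $\lambda,\mu\vdash n$ and $\alpha\models n$, the following hold:
\begin{enumerate}
\item $\Phi_\mu(F_\alpha)$ is $1$ if $\alpha=\mu$ and $0$ otherwise;
\item $\Phi_\mu(s_\lambda)=\QK_{\lambda,\mu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The compositions refined by $\mu^J$ are the $\mu^I$ with $I\supseteq J$. By~\eqref{equation.coefficients}, $\Phi_\mu(F_\alpha)$ vanishes unless $\alpha=\mu^I$ for some $I$, and then it equals $\sum_{J\subseteq I}(-1)^{|J|}$. This sum is $1$ for $I=\emptyset$ and $0$ otherwise, which gives~(1).

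For~(2), fix $J$. Joining $i$ to $i+1$ for each $i\in J$ divides $[k]$ into intervals $B_1<B_2<\cdots$. In a tableau of weight $\mu^J$, the entries $j$ occupy distinct columns and move weakly down from left to right. Overwrite them from left to right with the letters of $B_j$ in increasing order, using $\mu_i$ copies of $i$. Doing so for all $j$ keeps the tableau semistandard and makes every $i\in J$ flat. This defines a map
\[
	\SSYT(\lambda,\mu^J)\longrightarrow\{T\in\SSYT(\lambda,\mu)\mid J\subseteq\Flat(T)\}.
\]
Conversely, if $i$ is flat in $T$, then each $i+1$ is strictly to the right of each $i$, because entries weakly below and weakly to the left of an $i$ are at most $i$. So when $J\subseteq\Flat(T)$, the letters of each $B_j$ occupy distinct columns and increase weakly from left to right. Replacing them by $j$ therefore gives a semistandard tableau and inverts the map. By~\eqref{equation.coefficients},
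\[
	\Phi_\mu(s_\lambda)=\sum_{T\in\SSYT(\lambda,\mu)}\ \sum_{J\subseteq\Flat(T)}(-1)^{|J|}=\QK_{\lambda,\mu}.\qedhere
\]
\end{proof}

\begin{example}
For $\mu=(2,2,1)$ we have $\Phi_\mu=[x^{(2,2,1)}]-[x^{(4,1)}]-[x^{(2,3)}]+[x^{(5)}]$, so that $\Phi_\mu(s_{(3,2)})=2-0-1+0=1$. The tableau of weight $(2,3)$ cancels $T_2$ of Example~\ref{example.flat}, and $T_1$ remains.
\end{example}

\begin{theorem}[{\cite[Theorem~3.7]{OSSZ}}]
\label{theorem.main}
The matrix $\Q$ is invertible over $\mathbb{Z}$, and the coefficients in~\eqref{equation.f} satisfy
\[
	b_\lambda=\sum_{\mu\vdash n}\Q^{-1}_{\mu,\lambda}\,c_\mu.
\]
\end{theorem}

\begin{proof}
Applying $\Phi_\mu$ to~\eqref{equation.f} gives $c_\mu=\sum_\lambda b_\lambda\QK_{\lambda,\mu}$, so only invertibility is left. Every entry in row $i$ of a semistandard tableau is at least $i$. Summing the entries of $T\in\SSYT(\lambda,\mu)$ gives
\[
	\sum_i i\mu_i\geqslant\sum_i i\lambda_i,
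\]
with equality only if each row $i$ is filled with $i$'s. That tableau has weight $\lambda$ and no flat letter. Hence $\Q$ is upper unitriangular when the partitions are listed by weakly increasing $\sum_i i\lambda_i$.
\end{proof}

\begin{remark}
\label{remark.compare}
The arguments of~\cite{AS,OSSZ} group all semistandard tableaux into classes with generating function $F_\alpha$. For this one must attach a representative to each tableau, and show that splitting the letters of the representative produces exactly its class. In Proposition~\ref{proposition.Phi} the set $J$ is prescribed in advance. There is no representative to construct, and we never need to know whether a letter outside $J$ is flat after relabeling.
\end{remark}

\section{Inverting the quasi-Kostka matrix in finitely many variables}
\label{section.inverse}

The functional $\Phi_\mu$ involves only $x_1,\ldots,x_{\ell(\mu)}$. This leads to the following form of~\cite[Corollary~4.5]{OSSZ}. Let $\Q_{\leqslant m}$ be the submatrix of $\Q$ indexed by the partitions with at most $m$ parts.

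\begin{corollary}
The inverse of $\Q_{\leqslant m}$ is the corresponding submatrix of $\Q^{-1}$. If~\eqref{equation.f} holds in the variables $x_1,\ldots,x_m$, then for $\ell(\lambda)\leqslant m$
\[
	b_\lambda=\sum_{\mu\vdash n,\ \ell(\mu)\leqslant m}\Q^{-1}_{\mu,\lambda}\,c_\mu.
\]
\end{corollary}

\begin{proof}
The first column of a semistandard tableau has distinct entries, so $\QK_{\lambda,\mu}=0$ when $\ell(\lambda)>\ell(\mu)$. Thus $\Q$ is block triangular with $\Q_{\leqslant m}$ as a diagonal block, which proves the first claim. For $\ell(\mu)\leqslant m$, applying $\Phi_\mu$ gives $c_\mu=\sum_{\ell(\lambda)\leqslant m}b_\lambda\QK_{\lambda,\mu}$. Now invert $\Q_{\leqslant m}$.
\end{proof}

\section{Symmetric chain decompositions and plethysm}
\label{section.SCD}

\subsection{The decompositions for $w=3$ and $w=4$}

Let $L(w,h)$ be the set of partitions with at most $h$ parts, each at most $w$, ordered by inclusion of diagrams. A saturated chain is \emph{symmetric} if the sizes of its two ends add up to $wh$. A \emph{symmetric chain decomposition} is a set partition of $L(w,h)$ into such chains. The \emph{label} of a cover $\lambda\lessdot\mu$ is the column of the added cell. The following conditions on a decomposition were introduced in~\cite{OSSZ}.

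\smallskip
\noindent\textbf{Restriction.} The nonempty intersections of the chains with $L(w,h-1)$ form a symmetric chain decomposition of $L(w,h-1)$.

\smallskip
\noindent\textbf{Extension.} If a chain $C$ meets $L(w,h-1)$, then the maximal elements of $C$ and of $C\cap L(w,h-1)$ have equal complements in their respective boxes.

\smallskip
\noindent\textbf{Pattern.} The labels along each chain form a word with no $1$, followed by zero or more copies of a single permutation of $[w]$.

\begin{theorem}[{\cite[Theorems~5.8 and~5.15]{OSSZ}}]
\label{theorem.SCD}
For $w\in\{3,4\}$ and $h\geqslant0$, the lattice $L(w,h)$ has a symmetric chain decomposition with the following properties.
\begin{enumerate}
\item The restriction, extension and pattern conditions hold.
\item The chains have the ends listed below. There is one chain for each choice of nonnegative integer parameters with $m\neq1$ such that the minimal element has at most $h$ parts.
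\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & w=3 & w=4\\ \hline
\text{minimal} & 3^a1^{m+3a} & 4^a2^{2b}1^{m+2a}\\
\text{maximal, $m$ even} & 3^{h-m-3a}2^m1^{3a} & 4^{h-m-2a-2b}3^m2^{2b}1^{2a}\\
\text{maximal, $m$ odd} & 3^{h-m-3a+1}2^{m-2}1^{3a+1} & 4^{h-m-2a-2b+1}3^{m-2}2^{2b+1}1^{2a}
\end{array}
\]
\item For $w=3$, the complements of the maximal elements are the partitions $2^q1^p$ such that $p+\frac43q\leqslant h$ and $(p\bmod2,\,q\bmod3)$ is $(0,0)$ or $(1,1)$. For $w=4$, they are the partitions $3^r2^q1^p$ such that $r$ and $p+q$ are even and $p+q+\frac32r\leqslant h$, with equality allowed only when $p$ and $q$ are even.
\end{enumerate}
\end{theorem}

We prove the theorem in Section~\ref{section.splice}, after recording its consequence for plethysm.

\begin{corollary}[{\cite[Corollaries~5.9 and~5.16]{OSSZ}}]
\label{corollary.plethysm}
For $w\in\{3,4\}$ and $0\leqslant k\leqslant wh/2$, the coefficient of $s_{(wh-k,k)}$ in $s_w[s_h]$ is the number of minimal elements of size $k$ in Theorem~\ref{theorem.SCD}(2).
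\end{corollary}

\begin{proof}
The polynomial $s_w[s_h](x_1,x_2)$ is the sum of the products of all multisets of $w$ monomials $x_1^{h-i}x_2^i$ with $0\leqslant i\leqslant h$. Reading the exponents $i$ as column lengths, it equals $\sum_{\mu\in L(w,h)}x_1^{wh-|\mu|}x_2^{|\mu|}$. A symmetric chain starting at size $k$ contributes $\sum_{i=k}^{wh-k}x_1^{wh-i}x_2^i=s_{(wh-k,k)}(x_1,x_2)$.
\end{proof}

\subsection{Splicing chains}
\label{section.splice}

We first drop the bound $h$. Identify a partition $\lambda$ with parts at most $w$ with the monomial $z_{\lambda_1}z_{\lambda_2}\cdots$ in $z_1,\ldots,z_w$, and put $z_0=1$. (Wen~\cite{Wen} uses such monomials to verify decompositions by computer.) Then $u\lessdot v$ with label $i$ exactly when $v/u=z_i/z_{i-1}$. Multiplication by a monomial therefore preserves covers and their labels.

Our first step is the reduction made in~\cite{OSSZ}. The \emph{generators} are $z_1^3z_3$ for $w=3$, and $z_1^2z_4$ and $z_2^2$ for $w=4$. A monomial is \emph{reduced} if no generator divides it. Distinct generators share no variable, so every monomial is uniquely a product $g$ of generators times a reduced monomial. Viewed as a partition, $g$ satisfies
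\begin{equation}
\label{equation.balanced}
	2|g|=w\,\ell(g).
\end{equation}

Put $y=z_{w-1}$. Define $t_m=y^m$ for even $m\geqslant0$, and $t_m=z_{w-2}\,y^{m-2}z_w$ for odd $m\geqslant3$. In both cases $t_m$ has $m$ parts and size $(w-1)m$.

\begin{proposition}
\label{proposition.splice}
The reduced monomials are partitioned by infinite saturated chains $C_m$, for $m\geqslant0$ and $m\neq1$, such that:
\begin{enumerate}
\item $C_m$ starts at $z_1^m$ and reaches $t_m$ without using the label $1$;
\item from $t_m$ on, its labels repeat the word $1,2,\ldots,w$ if $m$ is even, and the word $1,w,w-1,\ldots,2$ if $m$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
A partition with no part $w$ is reduced exactly when at most one of its parts lies strictly between $1$ and $w-1$. Those with $m$ parts form a saturated chain $A_m$ from $z_1^m$ to $y^m$, in which the rows grow from length $1$ to length $w-1$ one after another. The label $1$ does not occur in $A_m$.

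Next let $\delta=z_1z_{w-2}\,y$, which is $z_1^2z_2$ for $w=3$ and $z_1z_2z_3$ for $w=4$. A multiple of $z_w$ is reduced exactly when its exponents of $z_1,\ldots,z_{w-2}$ do not exceed those in $\delta$. So the reduced multiples of $z_w$ are, without repetition,
\[
	y^{2r}z_w^j\,u\qquad\text{with $r\geqslant0$, $j\geqslant1$ and $u$ a divisor of $\delta$.}
\]
Since $\delta$ has degree three, its divisors are the $z_i$ (of degree at most one) and the $\delta/z_i$ (of degree at least two), for $0\leqslant i<w$. They form two chains
\[
	E\colon\ z_0\lessdot z_1\lessdot\cdots\lessdot z_{w-1}
	\qquad\text{and}\qquad
	O\colon\ \frac{\delta}{z_{w-1}}\lessdot\cdots\lessdot\frac{\delta}{z_1}\lessdot\frac{\delta}{z_0},
\]
with labels $1,\ldots,w-1$ and $w-1,\ldots,1$. In each, the last element is covered, with label $w$, by $z_w$ times the first. Hence the concatenations
\[
	E^+=(z_wE,\ z_w^2E,\ \ldots)\qquad\text{and}\qquad O^+=(z_wO,\ z_w^2O,\ \ldots)
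\]
are saturated chains. We have now partitioned the reduced monomials into the chains $A_m$, $y^{2r}E^+$ and $y^{2r}O^+$, for $m,r\geqslant0$.

It remains to splice them. For each odd $m$, cut the last $w-1$ elements $y^{m-1}z_1,\ldots,y^{m-1}z_{w-1}$ from $A_m$ and append them to $A_{m-1}$, whose last element is $y^{m-1}$. This uses up all of $A_1$.
\begin{itemize}
\item For even $m$, the lengthened $A_m$ ends with $y^mE$. Continue it by $y^mE^+$ to get $C_m$. From $y^m=t_m$ on, the labels repeat $1,\ldots,w$.
\item For odd $m\geqslant3$, the shortened $A_m$ ends at $z_1z_{w-2}\,y^{m-2}=y^{m-3}\delta$. Continue it by $y^{m-3}O^+$ to get $C_m$. From $y^{m-3}\delta$ on, the labels repeat $w,\ldots,1$, and the first label $1$ is on the cover leaving $y^{m-3}z_w\delta/z_1=t_m$.
\end{itemize}
Every piece has been used exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.SCD}]
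As $g$ runs over the products of generators, the chains $gC_m$ partition the set of all monomials. We take their nonempty intersections with $L(w,h)$.

Put $d=h-m-\ell(g)$. Only covers with label $1$ add a part. Each period in Proposition~\ref{proposition.splice}(2) begins with its only label $1$ and multiplies the monomial by $z_w$. So $gC_m\cap L(w,h)$ is empty if $d<0$, and otherwise it is the saturated chain
\begin{equation}
\label{equation.ends}
	g\,z_1^m\lessdot\cdots\lessdot g\,t_m\,z_w^{d},
\end{equation}
which ends after exactly $d$ periods. This gives the pattern condition. By~\eqref{equation.balanced}, the sizes of the two ends add up to
\[
	2|g|+m+(w-1)m+wd=wh,
\]
so the chain is symmetric. The restriction condition holds because $gC_m$ does not depend on $h$. The extension condition holds because increasing $h$ by one adds a full row to the maximal element. This proves~(1).

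Substituting $g=(z_1^3z_3)^a$ or $g=(z_1^2z_4)^az_2^{2b}$ in~\eqref{equation.ends} gives~(2).

For~(3), take complements in the table. When $w=3$ they are $2^{3a}1^m$ for even $m$ and $2^{3a+1}1^{m-2}$ for odd $m$, and $p+\frac43q$ equals $h-d$ and $h-d-\frac23$, respectively. When $w=4$ they are $3^{2a}2^{2b}1^m$ and $3^{2a}2^{2b+1}1^{m-2}$, and $p+q+\frac32r$ equals $h-d$ and $h-d-1$, respectively. In each case the stated inequality says that the integer $d$ is nonnegative.
\end{proof}

\begin{example}
The $35$ partitions in $L(4,3)$, written as lists of parts, fall into the chains
\[
\begin{array}{rl}
C_0\colon & \emptyset,\ 1,\ 2,\ 3,\ 4,\ 41,\ 42,\ 43,\ 44,\ 441,\ 442,\ 443,\ 444\\
C_2\colon & 11,\ 21,\ 31,\ 32,\ 33,\ 331,\ 332,\ 333,\ 433\\
C_3\colon & 111,\ 211,\ 311,\ 321,\ 421,\ 431,\ 432\\
z_2^2C_0\colon & 22,\ 221,\ 222,\ 322,\ 422\\
z_1^2z_4C_0\colon & 411.
\end{array}
\]
The segment $331,332,333$ is the one moved from $A_3$ to $A_2$.
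\end{example}

\begin{remark}
The chains are those of~\cite{OSSZ}, and only their derivation differs. Both~\cite{OSSZ} and~\cite{Gutierrez} already divide each chain into an initial phase and a periodic phase. The case analysis disappears because the two periods are read off from the divisors of $\delta$, so that the pieces are known to form a partition before they are joined.
\end{remark}

\end{document}
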